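# An elementary proof that Mesnager's binomial functions are bent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Han, Wang, Zhang and Qi proved that Mesnager's binomial function on $\mathbb F_{2^{2m}}$, $m$ even, is bent when the associated Kloosterman sum equals $4$. Their proof uses Stickelberger's theorem and a binary weight inequality verified by computer. We give a short proof that needs neither. Each Walsh coefficient at a nonzero point is expressed through a cubic character sum over a projective plane, and the absolute value of that sum is found by double counting points and lines.

## 1. Introduction

Throughout, $m$ is an even positive integer, $q=2^m$, $F=\mathbb F_q$ and $E=\mathbb F_{q^2}$. For $a\in E^*$ and $b\in\mathbb F_4^*$ put
$$f_{a,b}(x)=\mathrm{Tr}_1^{2m}\big(ax^{q-1}\big)+\mathrm{Tr}_1^2\big(bx^{(q^2-1)/3}\big),\qquad
W_{a,b}(c)=\sum_{x\in E}(-1)^{f_{a,b}(x)+\mathrm{Tr}_1^{2m}(cx)}.$$
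The function $f_{a,b}$ is *bent* if $W_{a,b}(c)=\pm q$ for all $c\in E$. Let
$$K=K_m(a^{q+1})=1+\sum_{t\in F^*}(-1)^{\mathrm{Tr}_1^m(a^{q+1}t+1/t)}.$$

**Theorem 1.** *For every even $m\ge 2$, every $a\in E^*$ and every $b\in\mathbb F_4^*$, if $K=4$ then $f_{a,b}$ is bent.*

### Previous work

Mesnager [2, 3] showed that the analogous functions for odd $m$ are bent exactly when $K=4$, and that $K=4$ is necessary for even $m$. Flori, Mesnager and Cohen [4] checked sufficiency by computer for even $m\le16$. Flori [5] reduced the problem to a sum involving an additive character and a cubic character. For $m\equiv2\pmod4$ he evaluated this sum in a subfield case and conjectured a general formula.

Theorem 1 was proved by Tang, Han, Wang, Zhang and Qi [1], and theirs is the only earlier proof I know of. It expands the Walsh transform in $2$-adic Gauss sums. It then applies Stickelberger's theorem, the Davenport–Hasse theorem and a weight formula from [6]. This reduces the problem to an inequality between binary digit sums. The add-with-carry method of Hollmann and Xiang [7] turns that inequality into a statement about a weighted digraph on 72 vertices, which is checked with Magma.

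### What is new

The contribution is the proof, which has two main steps.

1. The difficult part of a Walsh coefficient equals $\pm\sum_{P\in\mathbb P^2(F)}\chi(C(P))$, where $\chi$ is a cubic character and $C$ is an explicit nonsingular cubic form (equation (7)).
2. A double count shows that every such sum is divisible by $q$ (Lemma 3).

No $p$-adic numbers, Stickelberger or Davenport–Hasse theorem, digit sums or computer calculations are used. The tools are character orthogonality, Parseval's identity, basic properties of trace and norm, the absolute value of a Gauss sum, and the uniqueness of the tangent at a nonsingular point of a plane curve. All $a$ and $b$ are treated together.

### Notation

For $x\in E$ let
$$L(x)=x+x^q,\qquad Q(x)=x^{q+1}.$$
These are a linear form and a quadratic form on the two-dimensional $F$-space $E$. For $t\in F$ let $\psi(t)=(-1)^{\mathrm{Tr}_1^m(t)}$. Then $(-1)^{\mathrm{Tr}_1^{2m}(x)}=\psi(L(x))$ for $x\in E$.

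Let $\omega=e^{2\pi i/3}$ and fix an isomorphism $\iota:\mathbb F_4^*\to\{1,\omega,\omega^2\}$. Define $\chi(x)=\iota(x^{(q^2-1)/3})$ for $x\in E^*$, and $\chi(0)=0$. A bar denotes complex conjugation. Since $m$ is even, $q\equiv1\pmod 3$, and so
$$\chi(Q(x))=\chi(x)^{q+1}=\overline\chi(x).\tag{1}$$
In particular $\chi$ is nontrivial on $F^*$. Hence the Gauss sum
$$G=\sum_{t\in F}\chi(t)\psi(t)$$
satisfies $|G|^2=q$ [8, Theorem 5.11]. Also $\sum_{t\in F}\chi(t)\psi(st)=G\,\overline\chi(s)$ for every $s\in F$, including $s=0$.

## 2. Cubic character sums

**Lemma 2.** *For $\lambda,\mu,\nu\in F$,*
$$\sum_{y\in F}\chi(\lambda y^2+\mu y+\nu)=
\begin{cases}
G\,\overline\chi(\lambda\mu)\,\psi(\lambda\nu/\mu^2)&\text{if }\mu\ne0,\\
0&\text{if }\mu=0,\ \lambda\neq0,\\
q\,\chi(\nu)&\text{if }\lambda=\mu=0.
\end{cases}$$

*Proof.* The last case is clear. If exactly one of $\lambda,\mu$ is zero, the polynomial permutes $F$, and both sides are $0$.

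Suppose $\lambda\mu\ne0$ and put $\rho=\lambda\nu/\mu^2$. The substitution $y\mapsto\mu y/\lambda$ turns the polynomial into $(\mu^2/\lambda)(y^2+y+\rho)$, and $\chi(\mu^2/\lambda)=\overline\chi(\lambda\mu)$. The equation $y^2+y+\rho=t$ has $1+\psi(t+\rho)$ solutions in $F$. Therefore
$$\sum_y\chi(y^2+y+\rho)=\sum_t\chi(t)\big(1+\psi(t+\rho)\big)=G\,\psi(\rho).\qquad\square$$

Let $C$ be a cubic form in three variables over $F$. Since $\chi(t^3)=1$ for $t\in F^*$, the value $\chi(C(P))$ is well defined at each point $P$ of the projective plane $\mathbb P^2(F)$. Put
$$S(C)=\sum_{P\in\mathbb P^2(F)}\chi(C(P))\in\mathbb Z[\omega].$$

**Lemma 3.** *Suppose the curve $C=0$ is nonsingular. Let $k$ be the number of lines of $\mathbb P^2(F)$ on which $C$ has a triple zero. Then*
$$|S(C)|^2=kq^2.$$
*In particular, $S(C)\in q\,\mathbb Z[\omega]$.*

*Proof.* For a line $\ell$ of $\mathbb P^2(F)$ put $J_\ell=\sum_{P\in\ell}\chi(C(P))$. A nonsingular cubic contains no line, so $C|_\ell$ is a nonzero binary cubic form. Counting its zeros over the algebraic closure, we claim that
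$$|J_\ell|^2=\begin{cases}
q&\text{if $C|_\ell$ has three distinct zeros},\\
0&\text{if it has a double zero and a simple zero},\\
q^2&\text{if it has a triple zero}.
\end{cases}\tag{2}$$

*Case 1: $C|_\ell$ has a zero defined over $F$.* Choose coordinates $(y:z)$ on $\ell$ in which this zero is $(1:0)$. Then $C|_\ell=z(\lambda y^2+\mu yz+\nu z^2)$, and $J_\ell$ is the sum in Lemma 2. In characteristic $2$, the three zeros are distinct exactly when $\lambda\mu\ne0$. They all coincide exactly when $\lambda=\mu=0$, in which case $\nu\neq0$. So Lemma 2 gives (2).

*Case 2: $C|_\ell$ has no zero defined over $F$.* Then $C|_\ell$ is irreducible and has three distinct zeros. We can write $C|_\ell=\gamma N(y+\theta z)$, where $\gamma\in F^*$, $\theta\in\mathbb F_{q^3}\setminus F$, and $N:\mathbb F_{q^3}\to F$ is the norm. The norm is onto, and $N(t)=t^3$ for $t\in F$. Hence $\varphi=\chi\circ N$ is a nontrivial character of the group $\Gamma=\mathbb F_{q^3}^*/F^*$.

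Let $H=F+F\theta$, and let $\Delta\subset\Gamma$ be the set of $q+1$ classes of nonzero elements of $H$. If $w\in\mathbb F_{q^3}\setminus F$, then $wH\ne H$, since otherwise $H$ would be a vector space over $F(w)=\mathbb F_{q^3}$. So $H\cap wH$ has dimension one over $F$. This says that every $w\ne1$ in $\Gamma$ is a quotient of two elements of $\Delta$ in exactly one way. (This is Singer's difference set [9].) Consequently
$$|J_\ell|^2=\sum_{d,d'\in\Delta}\varphi(d/d')=(q+1)+\sum_{w\in\Gamma\setminus\{1\}}\varphi(w)=q,$$
which completes the proof of (2).

*The double count.* A binary cubic has at most one multiple zero, so a multiple zero of $C|_\ell$ is defined over $F$. Conversely, each $F$-point of the curve is a multiple zero of $C|_\ell$ for exactly one line $\ell$, its tangent. Thus there are as many lines with a multiple zero as there are $F$-points on the curve.

The plane has equally many points and lines. So if $r$ points lie off the curve, then exactly $r$ lines have three distinct zeros. By (2),
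$$\sum_\ell|J_\ell|^2=qr+kq^2.$$
On the other hand, two distinct points lie on one line, and each point lies on $q+1$ lines. Expanding the squares gives
$$\sum_\ell|J_\ell|^2=|S(C)|^2+q\sum_P|\chi(C(P))|^2=|S(C)|^2+qr.$$
Hence $|S(C)|^2=kq^2$.

Finally, $2$ is prime in $\mathbb Z[\omega]$, because $\mathbb Z[\omega]/(2)\cong\mathbb F_4$. It divides $S(C)$ and $\overline{S(C)}$ to the same power. Since $2^{2m}$ divides their product, $2^m$ divides $S(C)$. $\square$

## 3. The Walsh coefficients

Let $R$ be a set of representatives of $E^*/F^*$ with $1\in R$. For $x\in E^*$ put
$$h(x)=L(ax^{q-1}),$$
so that $h(tx)=h(x)$ for $t\in F^*$. The following identity is classical (see [10]). We include its short proof.

**Lemma 4.** $\displaystyle\sum_{x\in R}\psi(h(x))=1-K.$

*Proof.* Let $\alpha=Q(a)$. As $x$ runs over $R$, the element $ax^{q-1}$ runs once over $U=\{z\in E:Q(z)=\alpha\}$. On $U$ we have $L(z)=z+\alpha/z$.

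For $s\in F^*$, the polynomial $z^2+sz+\alpha$ has either two roots in $F^*\setminus U$ or two roots in $U\setminus F^*$. For $s=0$, its only root is $\sqrt\alpha$, the unique element of $U\cap F^*$. Hence
$$\sum_{z\in U}\psi(z+\alpha/z)+\sum_{z\in F^*}\psi(z+\alpha/z)=2\sum_{s\in F}\psi(s)=0.$$
The second sum on the left is $K-1$. $\square$

**Proposition 5.** *For all $a\in E^*$ and $b\in\mathbb F_4^*$:*

1. *$3W_{a,b}(0)=3+(q-1)(K-1)$.*
2. *For every $c\in E^*$, the integer $3W_{a,b}(c)+K-4$ is an odd multiple of $q$.*

*Proof.* Put $\beta=\iota(b)$. On $\mathbb F_4^*$, the trace $\mathrm{Tr}_1^2$ vanishes only at $1$. So for $x\in E^*$,
$$3\,(-1)^{\mathrm{Tr}_1^2(bx^{(q^2-1)/3})}=-1+4\operatorname{Re}\big(\beta\chi(x)\big).$$
Separate the term $x=0$ in the Walsh sum, and write every other element as $tx$ with $t\in F^*$ and $x\in R$. This gives
$$3W_{a,b}(c)=3-D(c)+4\operatorname{Re}\big(\beta\,T(c)\big),\tag{3}$$
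where
$$D(c)=\sum_{x\in R}\psi(h(x))\sum_{t\in F^*}\psi\big(tL(cx)\big),\qquad
T(c)=\sum_{x\in R}\chi(x)\psi(h(x))\sum_{t\in F^*}\chi(t)\psi\big(tL(cx)\big).$$
We have $T(0)=0$, and $D(0)=(q-1)(1-K)$ by Lemma 4. This proves part 1.

*Reduction to $c=1$.* For $c\neq0$, the substitution $x\mapsto x/c$ gives $W_{a,b}(c)=W_{a',b'}(1)$, where $a'=ac^{1-q}$ and $b'=bc^{-(q^2-1)/3}\in\mathbb F_4^*$. Since $Q(a')=Q(a)$, the value of $K$ is unchanged. So it suffices to prove part 2 for $c=1$.

Put $\varepsilon=\psi(h(1))=\pm1$. The only $x\in R$ with $L(x)=0$ is $x=1$. Hence Lemma 4 and (1) give
$$D(1)=\varepsilon q-(1-K),\qquad
T(1)=\sum_{x\in R}G\,\overline\chi\big(L(x)Q(x)\big)\,\psi(h(x)).\tag{4}$$

*The cubic form.* Let $M(x)=ax^q+a^qx$, which is an $F$-linear map $E\to F$. Then
$$L(x)M(x)=ax^{2q}+a^qx^2+(a+a^q)Q(x).$$
Dividing by $Q(x)$, we obtain
$$h(x)=h(1)+\frac{L(x)M(x)}{Q(x)}.\tag{5}$$
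Define a cubic form on the three-dimensional $F$-space $E\oplus F$ by
$$C(x,y)=L(x)\,y^2+Q(x)\,y+Q(x)M(x).\tag{6}$$
For $x\in R$ we have $Q(x)\neq0$, so Lemma 2 and (5) give
$$\sum_{y\in F}\chi(C(x,y))=\varepsilon\,G\,\overline\chi\big(L(x)Q(x)\big)\,\psi(h(x)).$$
The pairs $(x,y)\in R\times F$ represent every point of the projective plane once, except the point $(0,1)$, where $C$ vanishes. Summing over $x$ and comparing with (4), we find
$$T(1)=\varepsilon\,S(C).\tag{7}$$

*Nonsingularity.* Fix $\xi\in E\setminus F$ and write $x=x_1+x_2\xi$ with $x_1,x_2\in F$. Over the algebraic closure, make the invertible change of variables $X=x_1+x_2\xi$, $Z=x_1+x_2\xi^q$. Then
$$C=(X+Z)y^2+XZ\,(y+a^qX+aZ),$$
with partial derivatives
$$C_y=XZ,\qquad C_X=y^2+Zy+aZ^2,\qquad C_Z=y^2+Xy+a^qX^2.$$
Suppose all three vanish. Then $X=0$ or $Z=0$. If $X=0$, then $C_Z=0$ gives $y=0$, and $C_X=0$ gives $Z=0$ because $a\ne0$. The case $Z=0$ is symmetric. So the curve $C=0$ is nonsingular.

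*Conclusion.* By Lemma 3, $\beta S(C)/q\in\mathbb Z[\omega]$. Hence $j=2\operatorname{Re}(\beta S(C)/q)$ is an integer. Equations (3), (4) and (7) now give
$$3W_{a,b}(1)+K-4=\varepsilon\big(4\operatorname{Re}(\beta S(C))-q\big)=\varepsilon(2j-1)\,q.\qquad\square$$

**Proof of Theorem 1.** Let $K=4$. By Proposition 5, $W_{a,b}(0)=q$, and $3W_{a,b}(c)$ is an odd multiple of $q$ for every $c\ne0$. Since $3$ is prime to $q$, every $W_{a,b}(c)$ is a nonzero multiple of $q$. Thus each of the $q^2$ terms in Parseval's identity
$$\sum_{c\in E}W_{a,b}(c)^2=q^4$$
is at least $q^2$. All of them therefore equal $q^2$, and $f_{a,b}$ is bent. $\square$

## 4. Complements

Nothing in this section is needed for Theorem 1.

The last step of the proof works whenever $K\equiv1\pmod 3$. Flori [5] obtained the following formula, with an explicit sign, when $m\equiv2\pmod4$ and $a,c\in F^*$.

**Corollary 6.** *Let $m$ be even, $a\in E^*$ and $b\in\mathbb F_4^*$. If $K\equiv1\pmod3$, then*
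$$W_{a,b}(c)=\frac{4-K}{3}\pm q\qquad\text{for all }c\in E^*.$$

*Proof.* Put $\kappa=(4-K)/3\in\mathbb Z$ and $V(c)=W_{a,b}(c)-\kappa$. By Proposition 5, $V(0)=q(1-\kappa)$, and $V(c)$ is a nonzero multiple of $q$ for $c\ne0$. Now $V$ is the Fourier transform of the function equal to $1-\kappa$ at $0$ and to $(-1)^{f_{a,b}(x)}$ elsewhere. Parseval's identity gives
$$\sum_{c\in E}V(c)^2=q^2\big((1-\kappa)^2+q^2-1\big).$$
So $\sum_{c\ne0}V(c)^2=q^2(q^2-1)$, which forces $V(c)=\pm q$ for all $c\ne0$. $\square$

**Sources of the ideas.** Splitting the Walsh sum into an untwisted part and a part twisted by a cubic character follows [1] and [5]. Part 2 of Proposition 5 is the congruence that [1] obtains from Stickelberger's theorem and the digraph computation. Deducing bentness from such a congruence is standard; see [6]. Identity (7) and the double count in Lemma 3 replace everything between these two ends.

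Lemma 3 has a classical geometric background. The cubic surface $w^3=C$ has $q^2+q+1+2\operatorname{Re}S(C)$ points over $F$, and its 27 lines lie over the nine inflectional tangents of the curve $C=0$. The divisibility in Lemma 3 reflects the known fact that the number of points on a cubic surface is $1$ modulo $q$, a case of Ax's theorem [11]. I claim no novelty for that divisibility itself. The proof of Lemma 3 given here uses none of these facts.

## References

[1] C. Tang, P. Han, Q. Wang, J. Zhang, Y. Qi, *An open problem on the bentness of Mesnager's functions*, arXiv:2109.13421 (2021).

[2] S. Mesnager, *A new class of bent and hyper-bent Boolean functions in polynomial forms*, Des. Codes Cryptogr. 59 (2011), 265–279.

[3] S. Mesnager, *Bent and hyper-bent functions in polynomial form and their link with some exponential sums and Dickson polynomials*, IEEE Trans. Inform. Theory 57 (2011), 5996–6009.

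[4] J.-P. Flori, S. Mesnager, G. Cohen, *Binary Kloosterman sums with value 4*, in Cryptography and Coding (IMACC 2011), Lecture Notes in Comput. Sci. 7089, Springer, 2011.

[5] J.-P. Flori, *A conjecture about Gauss sums and bentness of binomial Boolean functions*, WAIFI 2016; arXiv:1608.05008.

[6] P. Langevin, G. Leander, *Monomial bent functions and Stickelberger's theorem*, Finite Fields Appl. 14 (2008), 727–742.

[7] H. D. L. Hollmann, Q. Xiang, *A proof of the Welch and Niho conjectures on cross-correlations of binary m-sequences*, Finite Fields Appl. 7 (2001), 253–286.

[8] R. Lidl, H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.

[9] J. Singer, *A theorem in finite projective geometry and some applications to number theory*, Trans. Amer. Math. Soc. 43 (1938), 377–385.

[10] G. Lachaud, J. Wolfmann, *The weights of the orthogonals of the extended quadratic binary Goppa codes*, IEEE Trans. Inform. Theory 36 (1990), 686–692.

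[11] J. Ax, *Zeroes of polynomials over finite fields*, Amer. J. Math. 86 (1964), 255–261.
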